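\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title{A short proof of global well-posedness for the defocusing, cubic wave equation in three dimensions with radial data in $\dot{H}^{s} \times \dot{H}^{s-1}$, $s > \frac{1}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} Dodson proved that the defocusing, cubic wave equation on $\R^{1+3}$ is globally well-posed for radial data in $(\dot{H}^{s} \times \dot{H}^{s-1}) \cap (\dot{H}^{1/2} \times \dot{H}^{-1/2})$, for every $s > \frac{1}{2}$. We give a short proof of this theorem. The solution is compared with a small solution, which obeys a pointwise bound by the radial Sobolev inequality. One multiplier identity and Hardy's inequality then control the energy of the difference. Beyond the standard local theory, the proof uses only integration by parts and the Cauchy--Schwarz inequality.

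\section{Introduction}
This note concerns real-valued solutions of the initial value problem
\begin{equation}\label{wave}
u_{tt} - \Delta u + u^{3} = 0, \qquad (u, u_{t})|_{t=0} = (u_{0}, u_{1}), \qquad x \in \R^{3}.
\end{equation}
Write $\vec{u} = (u, u_{t})$ and $\HH^{\sigma} = \dot{H}^{\sigma}(\R^{3}) \times \dot{H}^{\sigma-1}(\R^{3})$. The symmetry $u \mapsto \lambda u(\lambda t, \lambda x)$ leaves the $\HH^{1/2}$ norm of the data unchanged, and Lindblad and Sogge \cite{LS} constructed local solutions in this space. The energy
\begin{equation}\label{energy}
E(u(t)) = \int_{\R^{3}} \Big( \frac{1}{2} u_{t}^{2} + \frac{1}{2} |\nabla u|^{2} + \frac{1}{4} u^{4} \Big) dx
\end{equation}
is conserved, so solutions of finite energy are global. For data in
\[
X = \HH^{s} \cap \HH^{1/2}, \qquad \| \cdot \|_{X} = \| \cdot \|_{\HH^{s}} + \| \cdot \|_{\HH^{1/2}},
\]
the energy may be infinite when $s < 1$. We use the following notion of well-posedness.

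\begin{definition}[Well-posedness]\label{dwp}
A solution of $(\ref{wave})$ on an interval $I \ni 0$ is a function $u$ with $\vec{u} \in C(I; \HH^{1/2})$ and $u \in L^{4}(J \times \R^{3})$ for all compact $J \subset I$, such that
\begin{equation}\label{duhamel}
u(t) = \cos(t |\nabla|) u_{0} + \frac{\sin(t |\nabla|)}{|\nabla|} u_{1} - \int_{0}^{t} \frac{\sin((t - \tau) |\nabla|)}{|\nabla|} u(\tau)^{3} d\tau.
\end{equation}
The problem is globally well-posed for radial data in $X$ if
\begin{enumerate}
\item each such pair $(u_{0}, u_{1})$ has a unique solution on $\R$, and $\vec{u} \in C(\R; X)$;
\item for every compact $J$, the map $(u_{0}, u_{1}) \mapsto u$ is continuous from the radial subspace of $X$ to $L^{4}(J \times \R^{3})$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main theorem; Dodson \cite{D1}]\label{main}
For every $s > \frac{1}{2}$, $(\ref{wave})$ is globally well-posed for radial data in $X$. The solution is also the only radial function that satisfies $(\ref{duhamel})$ and $\vec{u} \in C(\R; X)$.
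\end{theorem}

\noindent \textbf{Remark:} The class in Definition \ref{dwp} is that of the local theory of \cite{LS}, from which \cite{D1} takes its uniqueness statement. The second sentence of the theorem says that the $L^{4}$ condition can be dropped for radial solutions.\medskip

Global solutions below the energy space were obtained for $s > \frac{3}{4}$ by Kenig, Ponce and Vega \cite{KPV}, using the Fourier truncation method of Bourgain \cite{B}, and by Gallagher and Planchon \cite{GP}. Roy \cite{Roy} reached $s > \frac{7}{10}$ for radial data. The proof of Theorem \ref{main} in \cite{D1} combines the I-method with long time Strichartz estimates, bilinear estimates and nested bootstrap arguments.

The closest work to ours is Dodson's later paper \cite{D2}, which proves more, namely global well-posedness and scattering for radial data in $\HH^{1/2}$. There $u$ is split into a small solution $w$ and a remainder $v$ of finite energy. The terms coupling $v$ and $w$ are handled with the radial Strichartz estimates of Klainerman--Machedon and Sterbenz, three virial identities, frequency localized weighted estimates, and commutator bounds. The treatment of the powers $3 < p < 5$ in \cite{D3} adds a Morawetz potential and a further correction to the energy of $v$. It again needs radial Strichartz estimates and a Littlewood--Paley analysis of the coupling terms.

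We keep two ideas from these papers: the splitting $u = v + w$, which goes back to \cite{GP}, and the addition of a Morawetz potential to the energy. A Morawetz estimate is also used to bound the energy of a forced equation in \cite{DLM}. What we add is the observation that, for $s > \frac{1}{2}$, the energy estimate for $v$ needs no space-time norm of $w$. It is enough to know that
\begin{equation}\label{pointwise}
|w(t,x)| \leq \epsilon |x|^{\alpha - 1}
\end{equation}
for some $\alpha > 0$ and a small $\epsilon$, and this follows from the radial Sobolev inequality at each fixed time.

To see why, put $r = |x|$ and $V = rv$. By $(\ref{pointwise})$, the two coupling terms in the energy identity are bounded by constant multiples of
\[
\epsilon \int \frac{V^{2}}{r^{3/2}} \cdot r^{\alpha - \frac{1}{2}} |\partial V| \, dr \qquad \text{and} \qquad \epsilon^{2} \int r^{\alpha - \frac{3}{2}} |V| \cdot r^{\alpha - \frac{1}{2}} |\partial V| \, dr.
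\]
By the Cauchy--Schwarz and Hardy inequalities, both are controlled by $\int r^{-3} V^{4} dr$ and $\int r^{2\alpha - 1} |\partial V|^{2} dr$. The multiplier $V_{t} + a(r) V_{r}$ produces these two quantities with a favorable sign, provided that $a(0) > 0$ and $a' \sim r^{2\alpha - 1}$ near the origin. A bounded function $a$ of this kind exists because $\alpha > 0$.

Radial multipliers originate with Morawetz \cite{M}. Local energy estimates with a singular power weight were combined with weighted Sobolev inequalities by Hidano, Wang and Yokoyama \cite{HWY}, in a small data problem. Our argument does not reach $s = \frac{1}{2}$ and does not address scattering.

Section 2 collects standard facts. All of them hold for the focusing equation as well. The large data argument is Lemma \ref{lkey}.

\section{Linear estimates and the local theory}
In this section $L^{p}(J)$ stands for $L^{p}(J \times \R^{3})$. We quote three results.

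\begin{theorem}[Strichartz estimate \cite{Stri, GV}]\label{tstri}
Let $\sigma \geq \frac{1}{2}$, and let $u_{tt} - \Delta u = F$ on an interval $J \ni t_{0}$. Then, with a constant independent of $J$,
\begin{equation}\label{stri}
\sup_{t \in J} \| \vec{u}(t) \|_{\HH^{\sigma}} + \| |\nabla|^{\sigma - \frac{1}{2}} u \|_{L^{4}(J)} \lesssim \| \vec{u}(t_{0}) \|_{\HH^{\sigma}} + \| |\nabla|^{\sigma - \frac{1}{2}} F \|_{L^{4/3}(J)}.
\end{equation}
If the right side is finite, then $\vec{u} \in C(J; \HH^{\sigma})$.
\end{theorem}

The second is the fractional Leibniz rule (see \cite{GO}). Applied twice, it gives, for every $\gamma \geq 0$,
\begin{equation}\label{leibniz}
\| |\nabla|^{\gamma} (u^{3}) \|_{L^{4/3}(J)} \lesssim_{\gamma} \| u \|_{L^{4}(J)}^{2} \| |\nabla|^{\gamma} u \|_{L^{4}(J)}.
\end{equation}
The third is the usual outcome of Picard iteration in $L^{4}$, based on $(\ref{stri})$ with $\sigma = \frac{1}{2}$.

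\begin{theorem}[Local theory \cite{LS}]\label{tlocal}
Each $(u_{0}, u_{1}) \in \HH^{1/2}$ has a unique solution $u$ on a maximal interval $I = (T_{-}, T_{+})$, and $u$ is radial if the data are. Moreover:
\begin{enumerate}
\item[(a)] If $T_{+} < \infty$, then $\| u \|_{L^{4}([0, T_{+}))} = \infty$.
\item[(b)] If $J \subset I$ is compact and $(u_{0}^{n}, u_{1}^{n}) \rightarrow (u_{0}, u_{1})$ in $\HH^{1/2}$, then the corresponding solutions $u^{n}$ are defined on $J$ for large $n$, and $u^{n} \rightarrow u$ in $L^{4}(J)$.
\item[(c)] If $\| \vec{u}(0) \|_{\HH^{1/2}}$ is small enough, then $I = \R$ and $\| u \|_{L^{4}(\R)} \lesssim \| \vec{u}(0) \|_{\HH^{1/2}}$.
\end{enumerate}
\end{theorem}

The remaining lemmas of this section are routine, and we include their proofs for completeness.

\begin{lemma}[Persistence of regularity]\label{lpersist}
In Theorem \ref{tlocal}, suppose also that $\vec{u}(0) \in \HH^{\sigma}$ for some $\sigma > \frac{1}{2}$. Then $\vec{u} \in C(I; \HH^{\sigma})$. If $\| \vec{u}(0) \|_{\HH^{1/2}}$ is small enough, depending on $\sigma$, then
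\begin{equation}\label{small}
\sup_{t \in \R} \| \vec{u}(t) \|_{\HH^{\sigma}} \lesssim_{\sigma} \| \vec{u}(0) \|_{\HH^{\sigma}}.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Let $\vec{u}(t_{0}) \in \HH^{\sigma}$, and let $z$ be the free wave with these data at $t_{0}$. Suppose that $\| z \|_{L^{4}(J)} \leq \eta$ on an interval $J \ni t_{0}$, where $\eta = \eta(\sigma)$ is small. The Picard iterates $u^{(k)}$, starting from $0$, have $L^{4}(J)$ norm at most $2\eta$ and converge to $u$ in $L^{4}(J)$. By $(\ref{stri})$ and $(\ref{leibniz})$, the numbers $A_{k} = \| |\nabla|^{\sigma - 1/2} u^{(k)} \|_{L^{4}(J)}$ satisfy
\[
A_{k+1} \leq C \| \vec{u}(t_{0}) \|_{\HH^{\sigma}} + C \eta^{2} A_{k}.
\]
Hence $A_{k} \leq 2C \| \vec{u}(t_{0}) \|_{\HH^{\sigma}}$, and this bound passes to $u$ by weak compactness. One more use of $(\ref{stri})$ and $(\ref{leibniz})$ gives $\vec{u} \in C(J; \HH^{\sigma})$, with norm $\lesssim \| \vec{u}(t_{0}) \|_{\HH^{\sigma}}$.

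For small data we may take $J = \R$. In general, divide a compact subinterval of $I$ containing $0$ into finitely many intervals $J$ with $\| u \|_{L^{4}(J)} \leq \frac{\eta}{2}$. On each of them $\| z \|_{L^{4}(J)} \leq \frac{\eta}{2} + C \eta^{3} \leq \eta$, so they can be treated in turn. $\Box$\medskip

Call a solution \emph{smooth} if it lies in $C^{2}(I; H^{k}(\R^{3}))$ for every $k$. Schwartz data give smooth solutions. Indeed, Lemma \ref{lpersist} gives $u_{t} \in C(I; H^{k})$ for all $k$. Hence $u \in C^{1}(I; H^{k})$, and then $u_{tt} = \Delta u - u^{3} \in C(I; H^{k})$.

\begin{lemma}[Radial Sobolev inequality \cite{Strauss, CO}]\label{lradial}
If $0 < \alpha < 1$ and $f$ is radial, then
\begin{equation}\label{radial}
|f(x)| \lesssim_{\alpha} |x|^{\alpha - 1} \| f \|_{\dot{H}^{1/2 + \alpha}(\R^{3})}.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} By density, assume that $f$ is a Schwartz function. Fourier inversion reads $r f(r) = c \int_{0}^{\infty} \sin(r \rho) \hat{f}(\rho) \rho \, d\rho$. Apply the Cauchy--Schwarz inequality and $\int_{0}^{\infty} \sin^{2}(r \rho) \rho^{-1 - 2\alpha} d\rho = C_{\alpha} r^{2\alpha}$. $\Box$\medskip

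The next lemma is needed only for the second sentence of Theorem \ref{main}.

\begin{lemma}[Uniqueness]\label{lunique}
Let $0 < \alpha < \frac{1}{3}$. Two radial functions $u, \tilde{u} \in C([0,T]; \dot{H}^{1/2} \cap \dot{H}^{1/2 + \alpha})$ that satisfy $(\ref{duhamel})$ with the same data are equal.
\end{lemma}

\noindent \emph{Proof:} By $(\ref{radial})$, $|u|, |\tilde{u}| \leq K r^{\alpha - 1}$ for some $K$. Let $m$ be the supremum of $r^{1 - \alpha} |u - \tilde{u}|$ over $r > 0$ and $0 \leq t \leq h$. Then $m < \infty$, and $|u^{3} - \tilde{u}^{3}| \leq 3 K^{2} m r^{3\alpha - 3}$ for $t \leq h$. For radial $F \in L^{1}(\R^{3})$ and $\tau > 0$, Kirchhoff's formula is
\[
\frac{\sin(\tau |\nabla|)}{|\nabla|} F(r) = \frac{1}{2r} \int_{|r - \tau|}^{r + \tau} \rho F(\rho) \, d\rho.
\]
For fixed $\rho$, the set of $\tau \in [0,h]$ with $|r - \tau| \leq \rho \leq r + \tau$ has length at most $2 \min(\rho, r, h)$. So for $t \leq h$,
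\[
r |u - \tilde{u}| \lesssim K^{2} m \int_{0}^{\infty} \rho^{3\alpha - 2} \min(\rho, r, h) \, d\rho \lesssim_{\alpha} K^{2} m \min(r,h)^{3\alpha} \leq K^{2} m h^{2\alpha} r^{\alpha}.
\]
Thus $m = 0$ if $h = h(K, \alpha)$ is small. Repeating the argument covers $[0,T]$. $\Box$

\section{Proof of the main theorem}
The theorem rests on the following estimate, in which there is no restriction on the size of $u$.

\begin{lemma}[Energy of a difference]\label{lkey}
Let $0 < \alpha \leq \frac{1}{2}$ and $\epsilon = \frac{\sqrt{\alpha}}{25}$. Let $u$ and $w$ be smooth radial solutions of the equation in $(\ref{wave})$ on $[0,T]$, with $|w(t,x)| \leq \epsilon |x|^{\alpha - 1}$. Then $v = u - w$ satisfies
\begin{equation}\label{key}
E(v(t)) \leq 3 e^{\alpha t} E(v(0)), \qquad 0 \leq t \leq T.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Put $V = rv$, $W = rw$ and $|\partial V|^{2} = V_{t}^{2} + V_{r}^{2}$. Integrals without limits are over $0 < r < \infty$. Since $r \Delta v = V_{rr}$,
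\begin{equation}\label{oned}
V_{tt} - V_{rr} + \frac{V^{3}}{r^{2}} = G, \qquad G = -\frac{3 (V^{2} W + V W^{2})}{r^{2}}, \qquad |W| \leq \epsilon r^{\alpha}.
\end{equation}
Smoothness gives $V \in C^{2}([0,T]; H^{2}(0, \infty))$ and $V, V_{t} = O(r)$. So all the integrals below converge, and there are no boundary terms at infinity.

Since $V_{r}^{2} = r^{2} v_{r}^{2} + (r v^{2})_{r}$, we have $E(v) = 4\pi \int ( \frac{1}{2} |\partial V|^{2} + \frac{V^{4}}{4 r^{2}} ) dr$. Define
\begin{equation}\label{modified}
\EE(t) = \frac{E(v(t))}{4\pi} + \int a V_{t} V_{r} \, dr, \qquad a(r) = \frac{1 + \min(r, 1)^{2\alpha}}{4}.
\end{equation}
The function $a$ is absolutely continuous and $\frac{1}{4} \leq a \leq \frac{1}{2}$. Hence
\begin{equation}\label{equiv}
\frac{E(v)}{8\pi} \leq \EE \leq \frac{3 E(v)}{8\pi}, \qquad \int |\partial V|^{2} dr \leq 4 \EE.
\end{equation}

By $(\ref{oned})$, $\frac{d}{dt} E(v) = 4\pi \int G V_{t} \, dr$ and
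\[
\partial_{t} (V_{t} V_{r}) = \frac{1}{2} \partial_{r} |\partial V|^{2} - \frac{\partial_{r} (V^{4})}{4 r^{2}} + G V_{r}.
\]
Multiplying the second identity by $a$ and integrating by parts,
\begin{equation}\label{identity}
\EE' + \frac{V_{r}(t,0)^{2}}{8} + \frac{1}{2} \int a' |\partial V|^{2} dr + \int \frac{2a - r a'}{4 r^{3}} V^{4} dr = \int G (V_{t} + a V_{r}) \, dr.
\end{equation}
We estimate both sides in terms of
\[
D = \int r^{2\alpha - 1} |\partial V|^{2} dr, \qquad M = \int \frac{V^{4}}{r^{3}} dr.
\]

Consider first the left side. We have $a' = \frac{\alpha}{2} r^{2\alpha - 1}$ for $r < 1$ and $a' = 0$ for $r > 1$, so $2a - ra' \geq \frac{1}{4}$. Also, the part of $D$ coming from $r > 1$ is at most $4\EE$, by $(\ref{equiv})$. As $|V_{t} + a V_{r}| \leq 2 |\partial V|$, $(\ref{identity})$ implies
\begin{equation}\label{lower}
\EE' + \frac{\alpha}{4} D + \frac{1}{16} M \leq \alpha \EE + 2 \int |G| |\partial V| \, dr.
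\end{equation}

For the right side we need Hardy's inequality. With $H = \int r^{2\alpha - 3} V^{2} dr$, integration by parts gives
\[
(1 - \alpha) H = \int r^{2\alpha - 2} V V_{r} \, dr \leq H^{1/2} D^{1/2},
\]
and so $H^{1/2} \leq 2 D^{1/2}$. Now $|W| \leq \epsilon r^{\alpha}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{upper}
\begin{aligned}
2 \int |G| |\partial V| \, dr &\leq 6 \int \Big( \epsilon \frac{V^{2}}{r^{3/2}} + \epsilon^{2} r^{\alpha - \frac{3}{2}} |V| \Big) r^{\alpha - \frac{1}{2}} |\partial V| \, dr \\
&\leq 6 \epsilon M^{1/2} D^{1/2} + 12 \epsilon^{2} D \leq \frac{1}{16} M + 156 \epsilon^{2} D.
\end{aligned}
\end{equation}
Since $156 \epsilon^{2} \leq \frac{\alpha}{4}$, $(\ref{lower})$ and $(\ref{upper})$ yield $\EE' \leq \alpha \EE$. Gronwall's inequality and $(\ref{equiv})$ prove $(\ref{key})$. $\Box$\medskip

\noindent \emph{Proof of Theorem \ref{main}:} Let $\alpha = \min(s - \frac{1}{2}, \frac{1}{4})$, so that $X$ embeds in $\HH^{1/2 + \alpha}$. By Theorem \ref{tlocal}(c), $(\ref{small})$ and $(\ref{radial})$, there is $\delta > 0$ such that radial data of norm at most $\delta$ in $X$ have a global solution $w$ with
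\begin{equation}\label{w}
\| w \|_{L^{4}(\R \times \R^{3})} \leq 1, \qquad |w(t,x)| \leq \frac{\sqrt{\alpha}}{25} |x|^{\alpha - 1}.
\end{equation}

Let $\phi = (u_{0}, u_{1}) \in X$ be radial, with maximal solution $u$ on $(T_{-}, T_{+})$. Choose radial Schwartz pairs $\phi_{n} \rightarrow \phi$ in $X$. After discarding finitely many, we may assume that $\| \phi_{n} - \phi_{1} \|_{X} \leq \delta$ for all $n$. Let $u^{n}$ be the solution with data $\phi_{n}$, and let $w^{n}$ be the solution with data $\phi_{n} - \phi_{1}$. Both are smooth and radial, and $w^{n}$ is global and satisfies $(\ref{w})$. The difference $v^{n} = u^{n} - w^{n}$ has data $\phi_{1}$, whose energy $E_{1}$ is finite and independent of $n$.

Fix $0 < T < T_{+}$. By Theorem \ref{tlocal}(b), $u^{n}$ is defined on $[0,T]$ for large $n$ and converges to $u$ in $L^{4}([0,T] \times \R^{3})$. By Lemma \ref{lkey},
\[
\| v^{n} \|_{L^{4}([0,T] \times \R^{3})}^{4} \leq 4 \int_{0}^{T} E(v^{n}(t)) \, dt \leq 12 T e^{\alpha T} E_{1}.
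\]
Adding $w^{n}$ and letting $n \rightarrow \infty$,
\begin{equation}\label{final}
\| u \|_{L^{4}([0,T] \times \R^{3})} \leq 1 + (12 T e^{\alpha T} E_{1})^{1/4} \qquad \text{for all } T < T_{+}.
\end{equation}
Therefore $T_{+} = \infty$ by Theorem \ref{tlocal}(a), and $T_{-} = -\infty$ by time reversal.

Lemma \ref{lpersist} with $\sigma = s$ gives $\vec{u} \in C(\R; X)$. Uniqueness and continuous dependence are contained in Theorem \ref{tlocal}. The second sentence of the theorem follows from Lemma \ref{lunique} and time reversal. $\Box$

\begin{thebibliography}{99}
\bibitem{B} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), 253--283.

\bibitem{CO} Y. Cho and T. Ozawa, \emph{Sobolev inequalities with symmetry}, Commun. Contemp. Math. 11 (2009), 355--365.

\bibitem{D1} B. Dodson, \emph{Global well-posedness for the defocusing, cubic, nonlinear wave equation in three dimensions for radial initial data in $\dot{H}^{s} \times \dot{H}^{s-1}$, $s > \frac{1}{2}$}, arXiv:1506.06239.

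\bibitem{D2} B. Dodson, \emph{Scattering for the radial defocusing cubic nonlinear wave equation with initial data in the critical Sobolev space}, Duke Math. J. 170 (2021), 3267--3321; arXiv:1809.08284.

\bibitem{D3} B. Dodson, \emph{Global well-posedness for the radial, defocusing, nonlinear wave equation for $3 < p < 5$}, arXiv:1810.02879.

\bibitem{DLM} B. Dodson, J. L\"uhrmann and D. Mendelson, \emph{Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with radial data}, arXiv:1703.09655.

\bibitem{GP} I. Gallagher and F. Planchon, \emph{On global solutions to a defocusing semi-linear wave equation}, Rev. Mat. Iberoamericana 19 (2003), 161--177.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

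\bibitem{HWY} K. Hidano, C. Wang and K. Yokoyama, \emph{The Glassey conjecture with radially symmetric data}, J. Math. Pures Appl. 98 (2012), 518--541.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Global well-posedness for semi-linear wave equations}, Comm. Partial Differential Equations 25 (2000), 1741--1752.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. 130 (1995), 357--426.

\bibitem{M} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{Roy} T. Roy, \emph{Global well-posedness for the radial defocusing cubic wave equation on $\R^{3}$ and for rough data}, Electron. J. Differential Equations 2007, no. 166, 1--22.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

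\bibitem{Stri} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.
\end{thebibliography}

\end{document}
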